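\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}[Theorem]{Main Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{MainClaim}[Theorem]{Main Claim}
\newtheorem{Subclaim}[Theorem]{Subclaim}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\tri}{\vartriangleleft^\ast}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\gA}{{\mathfrak A}}
\newcommand{\FF}{{\cal F}}
\newcommand{\DD}{{\cal D}}
\newcommand{\PP}{{\cal P}}
\newcommand{\QQ}{{\mathbb Q}}

\title{On $\tri$-maximality without GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

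\begin{document}
\maketitle

\begin{abstract}
The property SOP${}_2$ is known to characterise maximality in the interpretability order $\tri$ under GCH. We remove the cardinal arithmetic at successors of weakly compact cardinals: if $\lambda$ is weakly compact, then no NSOP${}_2$ theory of size less than $\lambda$ is $\tri_{\lambda^+}$-maximal, whatever the value of $2^\lambda$. Consequently, if there are arbitrarily large weakly compact cardinals, a countable theory is $\tri$-maximal if and only if it has SOP${}_2$. The proof combines structural Ramsey theory with Kim-independence to keep a cut of cofinality $\lambda$ unfilled along a chain of models of size $2^\lambda$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

D\v zamonja and Shelah \cite{DjSh} introduced SOP${}_2$ as the expected syntactic counterpart of maximality in Shelah's order $\tri$. Their proof that maximality requires SOP${}_2$ depends on GCH, and this paper is concerned with that dependence. We begin with the definitions.

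\begin{Definition}
(1) For regular $\kappa$, $T_0\tri_\kappa T_1$ means that some theory $T^\ast$ of size $<\kappa$ interprets both theories in such a way that, in every model of $T^\ast$, if the interpreted model of $T_1$ is $\kappa$-saturated then so is the interpreted model of $T_0$. We write $T_0\tri T_1$ if this holds for all large enough regular $\kappa$.

\noindent (2) $T$ has SOP${}_2$ if there are formulae $\varphi(x,a_\eta)$ for $\eta\in{}^{\omega>}2$ which are consistent along each branch and contradictory at any two incomparable nodes. Otherwise $T$ is NSOP${}_2$.
\end{Definition}

Shelah \cite{Sh} showed that SOP${}_3$ implies $\tri$-maximality. For countable theories the following is known.

\begin{Theorem}\label{known}
(1) (Malliaris and Shelah \cite{MaSh}) A theory with SOP${}_2$ is $\tri$-maximal.

\noindent (2) (D\v zamonja and Shelah \cite{DjSh}, Shelah and Usvyatsov \cite{ShUs}) If $2^\lambda=\lambda^+$ for all large enough regular $\lambda$, then a $\tri$-maximal theory has SOP${}_2$.
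\end{Theorem}

The questions of \cite{DjSh} about the reversibility of ${\rm SOP}_3\Rightarrow{\rm SOP}_2\Rightarrow{\rm SOP}_1$ have also been settled: the three properties coincide, by Mutchnik \cite{Mu} and Chernikov \cite{Ch}. What remains is the hypothesis of Theorem \ref{known}(2). Its proof realises one type at a time over a model of size $\lambda$ while omitting another type, and it needs a filtration of that model of length $\lambda$. There are $2^\lambda$ types to realise, so the method stops short when $2^\lambda>\lambda^+$. Our main result has no such restriction.

\begin{MainTheorem}\label{main}
Let $\lambda$ be weakly compact and let $T$ be NSOP${}_2$ with $|T|<\lambda$. Suppose that $T^\ast$ has size at most $\lambda$ and interprets both $T$ and an infinite linear order. Then $T^\ast$ has a model in which the model of $T$ is $\lambda^+$-saturated and the linear order has an unfilled $(\lambda,\lambda)$-cut. In particular, $T$ is not $\tri_{\lambda^+}$-maximal.
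\end{MainTheorem}

Together with Theorem \ref{known}(1), this gives the characterisation from a large cardinal axiom alone.

\begin{Corollary}\label{cor}
Suppose that there are arbitrarily large weakly compact cardinals. Then a countable theory is $\tri$-maximal if and only if it has SOP${}_2$.
\end{Corollary}

The hypothesis holds, for example, if there is one extendible cardinal. We do not obtain the equivalence in ZFC alone, and we prove nothing about Keisler's order.

Here is the idea. The model is a Skolem hull of $2^\lambda$ generators, added in $\lambda^+$ rounds. Small closed sets of generators are called cells, and isomorphic cells will have the same type. We maintain that finite configurations of cells glued along subcells, called atlases, can be realised with different copies of the cut running apart. This keeps the cut unfilled. To add a round of generators we must realise a type of $T$ simultaneously over several copies of its domain, so these copies have to be made Kim-independent. We do this by reflecting each part of an atlas separately, which is possible because gluing only requires isomorphic cells.

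Realising a type over a tree of copies of its domain in order to preserve a cut is the idea of \cite{DjSh}. Our blueprints are a variant of Shelah's generalised Ehrenfeucht--Mostowski templates, and labelling generators by the branches of a tree is familiar from constructions of models of size continuum, see \cite{BaLa}. The external tools are the Ramsey theorem of Evans, Hubi\v cka and Ne\v set\v ril \cite{EHN}, which extends the Ne\v set\v ril--R\"odl theorem, and Kaplan and Ramsey's theory of Kim-independence \cite{KR1,KR2}.

Atlases are introduced in \S\ref{sec1} and their Ramsey property is proved in \S\ref{sec2}. In \S\ref{sec3} we collect what is needed about NSOP${}_2$. The Main Theorem is proved in \S\ref{sec4}.

\begin{Convention}
Theories are complete and first order, $\lambda$ is weakly compact, and $\chi$ is a large enough regular cardinal. We fix a well ordering $<^\ast$ of $H(\chi)$, and $\Sk$ denotes the resulting Skolem hull.

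Let $G$ be the disjoint union of $G_0=\lambda$ and sets $G_\sigma$ of size $2^\lambda$ for $0<\sigma<\lambda^+$. The notations $G_{<\sigma}$ and $G_{\le\sigma}$ have the obvious meaning. Fix an injection $\nu:G\to{}^\lambda\QQ$ such that every member of ${}^{\lambda>}\QQ$ is an initial segment of $\nu(\alpha)$ for some $\alpha<\lambda$. We order $G$ by the lexicographic order of these labels.

A \emph{gap} of a subset $s$ of a linear order is a maximal convex set disjoint from $s$.
\end{Convention}

\section{On cells and atlases}\label{sec1}

In this section and the next, $\gA$ is an expansion of $(H(\chi),\in,<^\ast,\lambda,\nu)$ in a countable vocabulary, $G'$ is a set definable in $\gA$ with $\lambda\subseteq G'\subseteq G$, and $E$ is a set of inaccessible cardinals below $\lambda$.

\begin{Definition}
A \emph{cell} is a set $t$ such that $t=\Sk(t)\cap G'$ and, for some $\delta\in E$, both $t\cap\lambda=\delta$ and $|t|=\delta$. We call $\delta$ the \emph{level} of $t$. An \emph{isomorphism} of cells is a bijection which extends to an isomorphism of their Skolem hulls.
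\end{Definition}

The following is immediate from elementarity.

\begin{Observation}\label{obs}
Cells are closed under intersection, and isomorphisms take subcells to subcells. Let $t$ have level $\delta$.

(1) The map $g\mapsto\nu(g)\rest\delta$ is injective on $t$. An isomorphism defined on $t$ preserves this map and the order, and fixes each $\alpha<\delta$.

(2) Strictly between any two members of ${}^\delta\QQ$ lies $\nu(\alpha)\rest\delta$ for some $\alpha<\delta$. Hence each gap of the set $\delta$ in $t$ has just one point.
\end{Observation}

\begin{Definition}\label{atlas}
An \emph{atlas} is a linearly ordered set $X$ covered by finitely many increasing maps from cells into $X$. These maps, and also their ranges, are called \emph{charts}. For all charts $a,b$ we require:
\begin{description}
\item{(a)} $a\cap b$ is empty, or the transition map between $a$ and $b$ is an isomorphism of cells,
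\item{(b)} there is a finite bound on the length of increasing sequences which lie in one gap of $a\cap b$ and alternate between $a$ and $b$.
\end{description}
We also require:
\begin{description}
\item{(c)} if every two points of a set lie in a common chart, then the whole set lies in a chart.
\end{description}
A \emph{cell of $X$} is the image under a chart of a subcell of its domain. An \emph{embedding} $f:A\to X$ of atlases is an increasing map which takes each chart of $A$ isomorphically onto a cell of $X$, and is such that each chart of $X$ meets $f[A]$ within the image of a single chart of $A$.
\end{Definition}

By Observation \ref{obs}(2), clause (b) passes from charts to all cells of $X$. We may therefore add any cell of $X$ to the list of charts, parametrised by any cell isomorphic to it. Likewise, finitely many cells of $X$ form an embedded subatlas if each chart meets their union within one of them. This condition, and clause (c), depend only on which \emph{membership patterns} $\{a:y\in a\}$ occur for $y\in X$.

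The image of $\alpha<\lambda$ under a chart is an \emph{ordinal point of height $\alpha$}. Two charts which share an ordinal point share all those of smaller height, so the ordinal points form a forest. The \emph{levels of $X$} are the levels of the nonempty sets $a\cap b$, where $a=b$ is allowed. If no such set is empty, we call $X$ \emph{connected} and write $\delta(X)$ for its least level. A \emph{component of $X$ above $\varepsilon$} consists of all charts containing a given ordinal point of height $\varepsilon$. By (c), a subset of a component which lies in a chart of $X$ lies in a chart of that component. So components are embedded subatlases.

\begin{Definition}
Let $K$ be a component of $X$ above $\varepsilon$, and let $D\subseteq X$ include all the sets $a\cap b$ of level at most $\varepsilon$. A \emph{substitute for $K$ over $D$} is a connected atlas $K'$ with $\delta(K')>\varepsilon$ and $K'\cap D=K\cap D$, such that:
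\begin{description}
\item{(i)} $K$ and $K'$ agree on the order of $K\cap D$, and on which of its subsets lie in a chart,
\item{(ii)} if $a$ is a chart of $K$, $b$ is a chart of $X$ and $a\cap b$ has level at most $\varepsilon$, then $a\cap b$ is a cell of $K'$ with the same structure (that is, the identity is an isomorphism).
\end{description}
\end{Definition}

\begin{Claim}\label{replace}
Let $K_i$ for $i<m$ be the components of $X$ above $\varepsilon$, and let $K'_i$ be substitutes over $D$ which are disjoint outside $D$. Give $X'=D\cup\bigcup_iK'_i$ the charts of the $K'_i$ and the charts of $X$ of level at most $\varepsilon$. Order $X'$ by the following rule:
\begin{description}
\item{$(\ast)$} put $y\in K_i'\setminus D$ immediately above the initial segment of $D$ generated by $\{d\in K'_i\cap D:d<y\}$, and order points put in the same place first by $i$ and then as in $K'_i$.
\end{description}
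Then $X'$ is an atlas.
\end{Claim}

\begin{proof}
For (a) and (b) we treat each chart of level at most $\varepsilon$ as a further $K_j=K'_j$. Let $a',b'$ be charts of $K'_i,K'_j$ with $i\ne j$. Choose charts $a,b$ of $K_i,K_j$ which include $a'\cap D$ and $b'\cap D$. If $s=a\cap b$ is empty then so is $a'\cap b'$. Otherwise $a'\cap b'$ is the intersection of the subcells $a'\cap s$ and $b'\cap s$ of $s$, and has the same ordinal points as $s$. This proves (a).

By $(\ast)$, if $y<z<y'$ with $y,y'\in K'_i$ and $z\in K'_j$, then $[y,y']$ meets $K_i\cap D$. So a long alternation between $a'$ and $b'$ in a gap of $a'\cap b'$ yields a long alternation between $K_i\cap D$ and $K_j\cap D$, in a gap of the set of ordinal points common to $K_i$ and $K_j$. Such alternations are bounded, by (b) for $X$ and Observation \ref{obs}(2). This proves (b).

Finally let every two points of $Y$ lie in a chart of $X'$. If $Y\subseteq D$, use (c) for $X$. If $Y$ meets $K'_i\setminus D$, then $Y\subseteq K'_i$. Two points of $K_i\cap D$ which lie in a chart of $X'$ lie in a chart of $X$, hence of $K_i$, hence of $K'_i$. So (c) for $K'_i$ applies.
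\end{proof}

\section{On the Ramsey property of atlases}\label{sec2}

Atlases are infinite, and colourings of infinite objects do not in general have homogeneous sets. The labels $\nu(g)$ and clause (b) allow a reduction to the following finite theorem. Here structures may have relations and partial functions, substructures are closed under the functions, and embeddings preserve and reflect the relations and the domains of the functions.

\begin{Fact}\label{ehn} (\cite{EHN})
Let $\cal K$ be a free amalgamation class of finite structures. Then the class of all linear orderings of members of $\cal K$ is a Ramsey class.
\end{Fact}

\begin{Theorem}\label{ramsey}
Let $f_0,\dots,f_{k-1}:A\to B$ be embeddings of atlases. Then there are an atlas $C$ and a finite set $H$ of embeddings $B\to C$ such that, for every 2-colouring of the embeddings $A\to C$, there is $h\in H$ for which all $h\circ f_l$ have the same colour.
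\end{Theorem}

\begin{proof}
{\bf Stage A}. We call the maps $f_{l'}f_l^{-1}$ \emph{transports}. Add the images of the charts of $A$ to the charts of $B$. Let $\FF$ be the closure of the set of charts under nonempty intersections and under images by those transports whose domain includes the cell in question. We claim that $\FF$ is finite.

On the disjoint union of the charts, consider the graph formed by the transition maps and by the transports restricted to images of charts of $A$. It is the union of finitely many isomorphisms between cells. Any such graph has components of bounded finite size, by induction on the number of levels of the isomorphisms. Indeed, if $\delta$ is the least of these levels, then $\nu\rest\delta$ is constant on each component. So each isomorphism of level $\delta$ contributes at most one edge to a component, and we remove these edges.

Hence the orbits of points of $B$ under transports have bounded size. Whether a point belongs to a given member of $\FF$ depends only on the isomorphism type of its pointed orbit, equipped with the transports and with predicates for the charts. There are finitely many such types, which proves the claim.

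{\bf Stage B}. Let $\delta_1<\dots<\delta_r$ be the levels in $\FF$ and let $\delta_0=0$. For $y\in B$, let $\eta(y)$ be its label restricted to the level of the least member of $\FF$ containing $y$. Transports preserve $\eta$. For $n\in{}^{\delta_i}\QQ$ put $B_n=\{y:n\subseteq\eta(y)\}$. At most $|\FF|$ points have $\eta(y)=n$. For any other $y\in B_n$, all charts containing $y$ have the same ordinal point $o_i(y)$ of height $\delta_i$. On a set where $o_i$ is constant, the function $\eta\rest\delta_{i+1}$ is weakly increasing, by Observation \ref{obs}(2).

We shall find partitions $\PP_n$ of $B_n$ into convex subsets of $B_n$, called \emph{pieces}, whose number is bounded independently of $n$, and such that:
\begin{description}
\item{($\alpha$)} each piece is either \emph{terminal}, that is of the form $\{y\}$ with $\eta(y)=n$, or is a set on which $o_i$ is defined and constant,
\item{($\beta$)} the pullback of $\PP_n$ by $f_l$ does not depend on $l$.
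\end{description}
Points with different values of $o_i$ lie in charts $a,b$ whose intersection is empty or of level at most $\delta_i$. The set $B_n\cap(a\cup b)$ then meets at most two gaps of $a\cap b$. So clause (b) provides partitions of bounded size satisfying $(\alpha)$.

We show by downward induction on $i$ that any partition of bounded size into convex sets has a refinement of bounded size satisfying $(\alpha)$ and $(\beta)$. First refine it to $\PP$ satisfying $(\alpha)$. Terminal pieces need no further attention, and this deals with $i=r$. Let $\cal Q$ be the common refinement of the $k$ pullbacks of the nonterminal pieces. Write $\eta'=\eta\rest\delta_{i+1}$, on $A$ as well as on $B$. Call $n'\in{}^{\delta_{i+1}}\QQ$ \emph{special} if it is the maximum of $\eta'[Q]$ for some $Q\in\cal Q$. Cut ${}^{\delta_{i+1}}\QQ$ into boundedly many intervals $J$, using the downward closures of the sets $\eta'[Q]$ and making each special $n'$ an interval by itself.

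For nonspecial $J$ use the pieces $P\cap(\eta')^{-1}[J]$, where $P\in\PP$. Their pullbacks by any $f_l$ are the sets $Q\cap(\eta')^{-1}[J]$. Otherwise two sets $Q<Q'$ would be mapped into the same $P$, with both $\eta'[Q]$ and $\eta'[Q']$ meeting $J$. By monotonicity a member of $\eta'[Q']\cap J$ is then an upper bound of $\eta'[Q]$. It also lies in the downward closure of $\eta'[Q]$, so it is special, a contradiction. For special $n'$, apply the induction hypothesis to the trace of $\PP$ on $B_{n'}$. This gives the partitions $\PP_n$.

Assign to $y\in B$ the \emph{address} $(P_0,n_1,P_1,\dots,n_j,P_j)$, where $n_i=\eta(y)\rest\delta_i$, $y\in P_i\in\PP_{n_i}$, and $P_j$ is terminal. The order of $B$ is the lexicographic order of addresses.

{\bf Stage C}. Say that $n$ and $n'$ of equal length have the same \emph{sort} if there is an order isomorphism $\PP_n\to\PP_{n'}$ preserving terminality, the value of $o_i$, the set of members of $\FF$ which a piece meets, and the partial maps induced by transports. There are finitely many sorts. Identifying pieces along these isomorphisms, we get a finite set $\hat B$. Order it first by sort and then as in $\PP_n$. For $s\subseteq B$, let $\hat s$ consist of the classes of the pieces meeting $s$. The \emph{kind} of $s\in\FF$ is its isomorphism type as a cell, together with $\eta$ and the traces of all the $\PP_n$.

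We put the following structure on $\hat B$:
\begin{itemize}
\item unary predicates for the sorts and for the terminal classes,
\item a binary relation holding between terminal classes which lie in a common member of $\FF$,
\item a function sending the class of a nonterminal piece to the class of the terminal piece $\{o_i(y)\}$, for $y$ in the piece,
\item partial functions $F_{\kappa,j}$ of each arity at most $|\hat B|$. They are defined on a tuple $w$ of terminal classes if there is a least $s\in\FF$ with $w\subseteq\hat s$ and $s$ has kind $\kappa$. The value is the $j$-th element of $\hat s$, for $j<|\hat s|$.
\end{itemize}
Each $\hat s$ for $s\in\FF$ is a substructure. So are the sets $\widehat{f_l[A]}$, since the $f_l$ are embeddings, and transports induce isomorphisms of ordered structures between them.

Let $\cal K$ consist of the finite structures in which every clique of terminal elements generates a substructure that embeds in some $\hat s$, $s\in\FF$. We add to the vocabulary a binary relation for the order on pairs lying in a common $\hat s$, so that these embeddings respect that order. This is a free amalgamation class, and it contains $\hat B$ by (c). Fact \ref{ehn} gives an ordered $\hat C$ from $\cal K$ which is Ramsey for 2-colourings of $\widehat{f_0[A]}$ and copies of $\hat B$. Call a substructure of $\hat C$ a \emph{patch} if it is isomorphic, as an ordered structure, to some $\hat s$.

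We may arrange that every clique of terminal elements generates a patch. It generates a copy of some $\hat s$, so we only need the added relation to agree with the order of $\hat C$. This is the ordered form of the same theorem, in which one may require every irreducible substructure of $\hat C$ to embed in $\hat B$ together with its order (\cite{EHN}, see also \cite{HN}).

Each embedding $\hat h$ of $\hat B$, or of some $\hat s$, into $\hat C$ induces an injection $h$ on points, given by $h(y)=(\eta(y),\hat h(\hat y))$, where $\hat y$ is the class of the terminal piece $\{y\}$. Let $C$ be the union of the images of the cells corresponding to patches, with these as charts. If two patches share terminal elements, apply the functions $F_{\kappa,j}$ to the set of shared terminal elements. We find that the two charts meet in cells of the same kind, and that the transition map is the isomorphism between these cells. This proves (a). It also shows that transporting addresses by $\hat h$ gives each point of $C$ a well defined address. Order $C$ lexicographically by addresses. Then all the maps $h$ are increasing. Clause (c) holds by the choice of $\hat C$. Since $\hat h$ reflects the domains of the $F_{\kappa,j}$, the map $h$ is an embedding of atlases when $\hat h$ is defined on $\hat B$.

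For (b), suppose that two charts meet in level $\delta_i$, with $i=0$ if they are disjoint. In a gap of their intersection, boundedly many of their points have $\eta$ of length at most $\delta_i$. The others all have the same $n_i$, so their addresses up to $P_i$ take boundedly many values. The two charts have no nonterminal $P_i$ in common, since otherwise they would share an ordinal point of height $\delta_i$. This proves (b).

Let $H$ consist of the maps induced by the embeddings $\hat B\to\hat C$. As $h\circ f_l$ is determined by the corresponding embedding of $\widehat{f_0[A]}$ into $\hat C$, the set $H$ is as required.
\end{proof}

Fix a complete theory, and for an atlas $X$ consider formulae in variables indexed by the points of $X$. A \emph{system of demands} assigns to each $X$ a set $\Gamma(X)$ of such formulae, so that every embedding $A\to X$ carries $\Gamma(A)$ into $\Gamma(X)$. It is a \emph{blueprint} if each $\Gamma(X)$ is a complete type.

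\begin{Corollary}\label{blue}
A system of demands $\Gamma$ with every $\Gamma(X)$ consistent extends to a blueprint.
\end{Corollary}

\begin{proof}
By compactness it suffices to treat finitely many atlases, embeddings and formulae. Let $B$ be the ordered disjoint union of these atlases. Apply Theorem \ref{ramsey} successively, once for each atlas $A$ and formula under consideration, each time to the finitely many embeddings of $A$ obtained so far. Realise the demands on the last atlas, and pull the realisation back to a copy of $B$ on which all the colourings by truth values are constant.
\end{proof}

\section{On trees of models in NSOP${}_2$ theories}\label{sec3}

In this section $T$ is NSOP${}_2$, hence NSOP${}_1$ by \cite{Mu}. A formula $\psi(y,e)$ \emph{Kim-divides} over a model $R$ if its instances along some Morley sequence of an $R$-invariant global extension of ${\rm tp}(e/R)$ are inconsistent. We write $b\downarrow_Rc$ if no formula of ${\rm tp}(b/Rc)$ Kim-divides over $R$.

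\begin{Fact}\label{kim}
(1) (\cite{KR1}) Over models, every invariant Morley sequence witnesses Kim-dividing, and a partial type which does not Kim-divide has a complete extension over any set which does not Kim-divide. The relation $\downarrow$ is symmetric and follows from invariant independence. The independence theorem holds: if $b\downarrow_Rc$, and types over $Rb$ and $Rc$ agree on $R$ and do not Kim-divide over $R$, then their union does not Kim-divide over $R$.

\noindent (2) (\cite{KR2}) If $R\prec R'$, $b\downarrow_RR'$ and $b\downarrow_{R'}c$, then $b\downarrow_RR'c$. Kim-dividing over $R$ is witnessed by every $R$-indiscernible sequence $\langle e_i:i<\omega\rangle$ in the given type with $e_i\downarrow_Re_{<i}$.

\noindent (3) (\cite{KK}) There are no $n$ and formulae $\psi(y,e_\rho)$, $\rho\in{}^{\omega>}\omega$, which are consistent along branches while any $n$ of them with pairwise incomparable indices are inconsistent.
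\end{Fact}

The change of base in the next proof is in the spirit of the lifting arguments of \cite{KR2}.

\begin{Claim}\label{tree}
Suppose that to each node $v$ of a finite rooted tree are assigned a model $R_v$ and a type $p_v\in S(R_v)$. Suppose that whenever $w$ is an immediate successor of $v$, we have $R_v\prec R_w$, the type $p_w$ extends $p_v$ and does not Kim-divide over $R_v$, and
\[
\textstyle\bigcup\{R_u:u\not\ge w\}\downarrow_{R_v}R_w.
\]
Then $\bigcup_vp_v$ is consistent.
\end{Claim}

\begin{proof}
Traverse the tree depth first. While at $v$, we keep a complete type $q$ over the union $B$ of the models visited so far, which includes their types and does not Kim-divide over $R_v$. When we return from a successor to $v$, this property is preserved by Fact \ref{kim}(2).

To move to a new successor $w$, take an invariant Morley sequence $\langle B_i:i<\omega\rangle$ over $R_w$ starting with $B$, and let $q_i$ be the corresponding conjugates of $q$. We have $B_i\downarrow_{R_v}R_w$ and $B_i\downarrow_{R_w}B_{<i}$, so $B_i\downarrow_{R_v}R_wB_{<i}$. By repeated use of the independence theorem over $R_v$, the set $p_w\cup\bigcup_iq_i$ is consistent. Hence $p_w\cup q$ does not Kim-divide over $R_w$, and we extend it to a complete type with this property.
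\end{proof}

\section{$\tri$-maximality at the successor of a weakly compact cardinal}\label{sec4}

We now prove Main Theorem \ref{main}. The proof is divided into stages.

\medskip
\noindent{\bf Stage A}. We first make the vocabulary small. We may assume that $T^\ast$ is relational, with symbols $R_\alpha$ for $\alpha<\lambda$, among which are the interpreted relations. In a large model of $T^\ast$ choose distinct elements $c_\alpha$, and for each $n$ a relation $R^n$ such that $R^n(c_\alpha,\bar y)\leftrightarrow R_\alpha(\bar y)$ for all $n$-ary $R_\alpha$. Keep only the $R^n$ and the two interpretations, and add Skolem functions. Let $\mathfrak C$ be a monster model of the resulting theory, which has size $<\lambda$. Any elementary submodel containing all the $c_\alpha$ yields a model of $T^\ast$ with the same interpreted structures. Kim-dividing will always refer to the interpreted model of $T$.

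Take a long increasing sequence in the linear order which is indiscernible over the $c_\alpha$ and has a sufficiently saturated index order. From it choose $a_\alpha,b_\alpha$ with $a_\alpha<a_\beta<b_\beta<b_\alpha$ for $\alpha<\beta<\lambda$. Put $x_\alpha=(a_\alpha,b_\alpha,c_\alpha)$ and $I_\alpha=(a_\alpha,b_\alpha)$. In a realisation of an atlas each ordinal point is assigned such a triple, and so an interval.

We shall choose $x_g$ for $g\in G_\sigma$ by induction on $\sigma>0$. Let $M_\sigma$ be the Skolem hull in $\mathfrak C$ of $\{x_g:g\in G_{<\sigma}\}$. Let $\langle q_g:g\in G_\sigma\rangle$ list the partial 1-types of $T$ over $M_\sigma$ of size at most $\lambda$, with parameters written as terms in the generators. The element $x_g$ will realise $q_g$.

We next fix the levels of our cells. Let ${\rm Tr}(S)$ be the set of inaccessible $\delta<\lambda$ in which $S\cap\delta$ is stationary. Choose surjections $\pi_\sigma:\lambda\to\sigma$ with $\pi_\sigma(0)=0$. Let $E_0$ be the set of inaccessibles below $\lambda$, and for $\sigma>0$ let
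\[
W_\sigma=\{\delta\in E_0:(\forall\tau\in\pi_\sigma[\delta])\,\delta\in E_\tau\},\quad
S_\sigma=W_\sigma\setminus{\rm Tr}(W_\sigma),\quad E_\sigma={\rm Tr}(S_\sigma).
\]
The $\Pi^1_1$-indescribability filter on $\lambda$ is normal and contains ${\rm Tr}(S)$ for every stationary $S$, see \cite{Ka}. Also $W\setminus{\rm Tr}(W)$ is stationary whenever $W$ is. By induction, $W_\sigma$ and $E_\sigma$ belong to the filter and $S_\sigma$ is stationary. Note that $S_\sigma\cap E_\sigma=\emptyset$. Beyond inaccessibility, this is our only use of weak compactness.

At step $\sigma>0$ we use three expansions of $(H(\chi),\in,<^\ast)$.
\begin{itemize}
\item $\gA_0^\sigma$ names $\sigma$, the theory, the objects fixed so far, $M_\sigma$, the sequences of generators and of blueprints already constructed, and $\langle q_g:g\in G_\sigma\rangle$. It also has a predicate for satisfaction in $\gA_2^\tau$, uniformly in $\tau<\sigma$.
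\item $\gA_1^\sigma$ adds a predicate for satisfaction in $\gA_0^\sigma$.
\item $\gA_2^\sigma$ adds a name for the sequence of clubs $C_g$, $g\in G_\sigma$, defined by recursion along $<^\ast$ as follows. Let $N_{g,\delta}$ be the hull of $\delta\cup\{g,\langle C_h:h<^\ast g\rangle\}$ in $\gA_1^\sigma$. Then $C_g=\{\delta<\lambda:N_{g,\delta}\cap\lambda=\delta\}$.
\end{itemize}
For $\sigma=0$ let $\gA_2^0$ just name the objects fixed so far.

The \emph{$\sigma$-cells} and \emph{$\sigma$-atlases} are those given by $(\gA_2^\sigma,G_{\le\sigma},E_\sigma)$. At step $\sigma>0$, the \emph{thin} cells and atlases are those given by $(\gA_0^\sigma,G_{<\sigma},S_\sigma)$. The hull of a cell of either sort and of level $\delta$ meets $\sigma$ in $\pi_\sigma[\delta]$, and isomorphisms fix this set pointwise. So if $X$ is a connected thin atlas and $\tau\in\pi_\sigma[\delta(X)]$, then the points of $X$ coming from $G_{\le\tau}$ form a $\tau$-atlas $X^\tau$.

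Cells of small level see only some of the earlier rounds. The next definition is what will let us glue along such cells at a limit step.

\begin{Definition}\label{frame}
Let $X$ be a connected $\sigma$-atlas or thin atlas, where $\sigma>0$.

(1) A \emph{frame} in $X$ is a triple $(\tau,\DD,O)$ with $\tau\in\pi_\sigma[\delta(X)]$. Here $\DD$ is a finite family of sets, each the image under a chart of a $\tau'$-cell of level $<\delta(X)$, for a specified $\tau'\le\tau$ in $\pi_\sigma[\delta(X)]$. The set $O$ is a finite set of ordinal points outside $D=\bigcup\DD$.

(2) A \emph{copy} of the frame is a connected $\tau$-atlas $X'\supseteq D$ with a map from $O$ to the ordinal points of $X'\setminus D$, such that:
\begin{itemize}
\item $\delta(X')$ exceeds the levels in $\DD$, and each specified $\tau'<\tau$ lies in $\pi_\tau[\delta(X')]$,
\item each member of $\DD$ is a $\tau'$-cell in a chart of $X'$, with the same structure,
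\item $X$ and $X'$ agree on the order of $D$ and on which subsets of $D$ lie in a chart.
\end{itemize}

(3) Given a blueprint $\Phi_\tau$ on $\tau$-atlases, a formula in the variables $D\cup O$ is \emph{forbidden} for the frame if there is no copy $X'$ for which its translate belongs to $\Phi_\tau(X')$.
\end{Definition}

The \emph{basic demands} on a $\sigma$-atlas or thin atlas $X$ are the following, imposed also through every embedding into $X$:
\begin{description}
\item{(I)} on its points from $G_{<\sigma}\cup G_0$, each chart has the type of the corresponding $x_g$,
\item{(II)} two ordinal points which have a common predecessor but lie in no common chart have disjoint intervals,
\item{(III)} if $X$ is connected, no formula forbidden for a frame in $X$ holds.
\end{description}
Our induction hypothesis is that for each $\tau<\sigma$ we have a blueprint $\Phi_\tau$ on $\tau$-atlases which includes the basic demands and gives each $\tau$-cell $t$ the type of $\langle x_g:g\in t\rangle$.

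For $\tau=0$ there are no frames, and an atlas is a forest of ordinal points. Assign to it intervals from our indiscernible sequence, nested along branches and otherwise disjoint, and use $c_\alpha$ at each point of height $\alpha$. So the demands are consistent, and Corollary \ref{blue} gives $\Phi_0$. From now on $\sigma>0$ is fixed. When finitely many demands on $X$ are under discussion, we count the charts of the subatlases involved among the charts of $X$.

\medskip
\noindent{\bf Stage B}. We collect the earlier rounds.

\begin{Claim}\label{limit}
The basic demands on any thin atlas $X$ are consistent.
\end{Claim}

\begin{proof}
We may assume that $X$ is connected. Let $\delta=\delta(X)$ and let $K_i$ for $i<m$ be the components above $\delta$. By induction on the number of levels of the original atlas, each $K_i$ has a realisation of all its basic demands.

Consider finitely many demands on $X$. Those which come from subatlases of least level $<\delta$ may be treated as demands of $X$ itself, since a frame in such a subatlas is a frame in $X$ with the same copies. The same applies to least level $\delta$, while a connected subatlas of least level $>\delta$ lies in some $K_i$. So we need not add any charts here.

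Let $o_i$ be the ordinal point of $K_i$ of height $\delta$. The intervals in a chart are nested by (I). After adding finitely many instances of (I), the instances of (II) between different components therefore follow from the disjointness of the intervals at the $o_i$.

Choose $\tau\in\pi_\sigma[\delta]$ at least as large as the first coordinate of each frame in $X$ being considered, and such that every point which is mentioned and lies in an intersection of charts of level $\delta$ comes from $G_{\le\tau}$. Let $\DD$ consist of the intersections of charts of $X^\tau$ of level $\delta$, together with the cells of the frames in $X$ being considered. In $K_i$ take the frame $(\tau,\DD_i,O_i)$, where $\DD_i$ consists of the members of $\DD$ lying in a chart of $K_i$, and $O_i$ consists of $o_i$ and the ordinal points of $K_i$ of height at least $\delta$ which are marked in those frames.

Take the conjunction of our demands within $K_i$, and quantify existentially over the variables outside this frame. The resulting formula $\theta_i$ holds in a realisation of the basic demands on $K_i$, so it is not forbidden. Hence there is a copy $K'_i$ with $\theta_i\in\Phi_\tau(K'_i)$.

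The $K'_i$ are substitutes for the components of $X^\tau$ over $\bigcup\DD$. Let $X'$ be given by Claim \ref{replace}. Realise $\Phi_\tau(X')$ and choose witnesses for the formulae $\theta_i$. The quantified variables of different $\theta_i$ are distinct, by the choice of $\tau$. This satisfies the demands within the $K_i$ and within the charts of level $\delta$. The intervals at the $o_i$ are disjoint by (II) for $\Phi_\tau$.

Finally consider one of our frames in $X$, with first coordinate $\tau_1$. If $\tau_1=\tau$, then $X'$ is a copy of it. If $\tau_1<\tau$, it has become a frame in $X'$, every copy of which is a copy of the original frame, and we use (III) for $\Phi_\tau$. In either case no formula forbidden for it holds.
\end{proof}

\noindent{\bf Stage C}. We come to the main point, which is to make different copies of the domain of a type independent. For $g\in G_\sigma$ and $\varepsilon\le\lambda$, let $t(g,\varepsilon)$ be the intersection of $G_{<\sigma}$ with the hull of $\varepsilon\cup\{g\}$ in $\gA_0^\sigma$. Let $A_{g,\varepsilon}$ be the model of $T$ in the Skolem hull of $\{x_h:h\in t(g,\varepsilon)\}$. These form continuous chains, and $q_g$ is a type over $A_{g,\lambda}$.

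\begin{Definition}
Let $g\in G_\sigma$ and $\delta\in C_g\cap E_\sigma$. An \emph{independence demand of rank $(g,\delta)$} is a formula $\neg\psi(b,e)$ on a thin atlas $Z$, where:
\begin{itemize}
\item $Z$ has a distinguished chart with domain $t(g,\varepsilon^+)$ for some $\varepsilon^+>\delta$, and every other chart meets it within the image of $t(g,\delta)$,
\item $e$ is a tuple of terms in the distinguished chart, and we also write $e$ for the corresponding tuple from $A_{g,\varepsilon^+}$,
\item $\psi(y,e)$ is a formula of $T$ which Kim-divides over $A_{g,\delta}$,
\item $b$ is a tuple of terms in the other charts.
\end{itemize}
It is imposed through every embedding of $Z$. Ranks are well ordered lexicographically, using $<^\ast$ on the first coordinate.
\end{Definition}

\begin{MainClaim}\label{indep}
Some blueprint on thin atlases includes the basic demands and all the independence demands.
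\end{MainClaim}

\begin{proof}
We add the independence demands by induction on the rank. Claim \ref{limit} starts the induction, and compactness takes care of limits. By Corollary \ref{blue}, we may assume that we have a blueprint $\Psi$ including the basic demands and those of rank below $(g,\delta)$. We must satisfy finitely many demands on a thin atlas $X$, where rank $(g,\delta)$ is now allowed. Write $N=N_{g,\delta}$ and $R=A_{g,\delta}$. Note that $V_\delta\subseteq N$, and that $\delta$ is not a level of $X$ because $S_\sigma\cap E_\sigma=\emptyset$.

For each of our demands $\neg\psi(b,e)$ of rank $(g,\delta)$, Fact \ref{kim}, Ramsey's theorem and compactness give $k<\omega$, a formula $\theta\in{\rm tp}(e/R)$, and finitely many formulae $\xi(z,e)$ over $Re$ which Kim-divide over $R$, such that:
\begin{description}
\item{$(\ast\ast)$} if $e^0,\dots,e^{k-1}$ satisfy $\theta$, and $\neg\xi(e^{<j},e^j)$ holds for all $j<k$ and all listed $\xi$ of the appropriate arity, then $\{\psi(y,e^j):j<k\}$ is inconsistent.
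\end{description}
Indeed, otherwise we would obtain an $R$-indiscernible sequence in ${\rm tp}(e/R)$ with $e^{<j}\downarrow_Re^j$ along which $\psi$ is consistent.

As $\delta$ is regular and $S_\sigma\cap\delta$ is stationary, there is $\varepsilon<\delta$ for which $s=t(g,\varepsilon)$ is a thin cell of level $\varepsilon$. We take $\varepsilon$ above all the levels of $X$ below $\delta$. We also take it so large that $A_{g,\varepsilon}$ contains the parameters from $R$ used in $(\ast\ast)$, and that in each demand of rank $(g,\delta)$ the other charts meet the distinguished one within the image of $s$. Add these images of $s$ as charts. Let $D$ be the union of the intersections of charts of level at most $\varepsilon$, and of the cells of those frames under consideration which belong to subatlases of least level $<\delta$. Then $|D|<\delta$, and we may identify $D$ with a member of $V_\delta$.

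Let $K$ be a component above $\varepsilon$, equivalently above $\delta$. An \emph{option} for $K$ is a substitute $K'\in N$ for $K$ over $D$, with charts and finitely many designated points corresponding to the charts of $K$ and to the points of $K$ mentioned in our demands, for which the following hold.
\begin{description}
\item{(1)} The same membership patterns occur, in $D$ and outside $D$, and designated points keep their patterns and their status as ordinal points or members of $D$. Each chart has the same trace on $D$, and the preimage of that trace, enumerated by $D$, has the same type in $\gA_0^\sigma$.
\item{(2)} The instances of (I) within $K$ remain instances of (I). The instances of (III) belonging to subatlases of $K$ remain instances of (III), for suitable frames.
\item{(3)} Each independence demand of smaller rank whose distinguished chart is in $K$ remains an independence demand of rank below $(g,\delta)$.
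\item{(4)} For each demand of rank $(g,\delta)$ whose distinguished chart is in $K$, the new chart has domain $t(g,\varepsilon')$ for some $\varepsilon'$, and agrees with the old chart on $s$. The new value of $e$ satisfies $\theta$.
\end{description}
Apart from membership in $N$, all this is expressible in $\gA_1^\sigma$ with parameters in $N$. The data concerning $D$ belong to $V_\delta$, and for (3) we have put $\langle C_h:h<^\ast g\rangle$ in $N$. As $K$ itself satisfies these conditions, options exist.

Choose any option for each component, make the options disjoint outside $D$, and form $X'$ by Claim \ref{replace}. The same membership patterns occur in $X'$ as in $X$, so the subatlases under consideration remain embedded. Frames in subatlases of least level $<\delta$ retain the same copies, since their cells lie in $D$. So $\Psi(X')$, read on the designated points, satisfies all our demands except possibly those of rank $(g,\delta)$.

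To deal with those, take an ultrafilter on the options for $K$ which contains the trace of every set that contains $K$ and is definable in $\gA_1^\sigma$ over $N$. For a demand of rank $(g,\delta)$ with distinguished chart in $K$, the values of $e$ in the options lie in $R$, and their average is a coheir of ${\rm tp}(e/R)$. By Fact \ref{kim}(1), each listed $\xi$ is inconsistent along its Morley sequence. Choosing options one at a time from sets in the ultrafilter, we obtain a sequence $\langle K_l:l<\omega\rangle$, with values $e_l$, such that for some $k'$:
\begin{description}
\item{$(\ast\ast\ast)$} for every such demand and listed $\xi$, any $k'$ of the formulae $\xi(z,e_l)$ are inconsistent.
\end{description}

\begin{Subclaim}\label{few}
Fix a demand $\neg\psi(b,e)$ of rank $(g,\delta)$ with distinguished chart in $K$. Every infinite subset of $\omega$ has an infinite subset $U$ for which there is $n$ such that, whatever options are used for the other components, fewer than $n$ indices $l\in U$ make $\psi(b,e)$ belong to $\Psi(X')$.
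\end{Subclaim}

\begin{proof}[Proof of the Subclaim]
Let $a_l=t(g,\varepsilon_l)$ be the distinguished chart in $K_l$. The difficulty is that the way in which it interleaves with the other charts depends on $l$. We shall use NSOP${}_2$ to remove the interleaving.

By Observation \ref{obs}(2), the number of points of $D\cap K$ in a gap of $s$ is bounded. These points and the intervals between them divide each gap into at most $m$ consecutive \emph{positions}, for some fixed $m$. So each point of $a_l\setminus s$ has a gap and a position number in $\{1,\dots,m\}$. By the rule $(\ast)$, these determine its place relative to the other charts of $Z$, independently of $l$.

Given a finite set of indices $l$, assign to each an increasing $m$-tuple $\bar r_l$ of rationals, with all the entries distinct. Glue copies of the $a_l$ along $s$ only. Order each gap of $s$ by giving a point of $a_l$ in position $j$ the key $r_l(j)$, and breaking ties by the order of $a_l$. This is a thin atlas, which we call a \emph{placement}. It is \emph{consistent} if, according to $\Psi$, the formulae $\psi(y,e_l)$ for these copies are jointly consistent. Omitting some indices gives an embedded subatlas.

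For $1\le j\le m$ divide the coordinates into the $j$ groups
\[
\{1\},\ \dots,\ \{j-1\},\ \{j,\dots,m\}.
\]
In a \emph{$j$-placement} all keys from one group precede all keys from the next. Within a group, the keys of each $l$ are consecutive, and the indices $l$ occur in increasing or decreasing order, according to a sign attached to the group. Let $P(j)$ be the statement that for each $n$ and each choice of signs, every infinite subset of the given set contains $n$ indices whose $j$-placement is consistent.

Suppose that the Subclaim fails. Then $P(m)$ holds. Indeed, we can find $n$ indices for which $\psi(b,e)$ holds with the same options for the other components. Adjoin the other charts of $Z$ to any $m$-placement of these indices, ordering them by gaps and positions. The result is an atlas, in which the placement and each of the $n$ versions of $Z$ are embedded. So $b$ witnesses that the placement is consistent.

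Next, $P(j)$ implies $P(j-1)$ for $j>1$. Otherwise there are signs, $n$ and an infinite set all of whose $n$-subsets have inconsistent $(j-1)$-placements. Fix $h<\omega$. By $P(j)$ and Ramsey's theorem, thin the set out so that all its $(h+1)$-subsets have consistent $j$-placements, with the first $j-2$ signs as before and the last two increasing and decreasing respectively. Assign indices to the nodes of ${}^{h\ge}h$, increasingly in the lexicographic order, and order the first $j-2$ groups by their signs. Above these, assign intervals to the nodes, strictly nested along branches and disjoint at incomparable nodes, in the direction given by the last sign of the $(j-1)$-placement. Put coordinate $j-1$ at the left end of the interval and coordinates $j,\dots,m$ together at its right end. Branches are now consistent $j$-placements, while antichains of size $n$ are inconsistent $(j-1)$-placements. As $h$ was arbitrary, compactness contradicts Fact \ref{kim}(3).

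Thus $P(1)$ holds. We refute it by choosing $l_0<\dots<l_{k-1}$ from an infinite set all of whose $k$-subsets have consistent increasing 1-placements, so that the hypothesis of $(\ast\ast)$ holds. In such a placement each copy follows all the earlier copies in every gap of $s$. Suppose that $l_0,\dots,l_{j-1}$ have been chosen, and that for $k'$ later indices $l$ the 1-placement of $l_0,\dots,l_{j-1},l$ satisfies $\xi(e^{<j},e_l)$. The cells $t(g,\varepsilon_l)$ are nested. So all these placements embed in the one using the largest of these cells, by maps fixing the earlier copies. By (I), the tuples $e_l$ have their true joint type over $A_{g,\varepsilon}$ in that cell. This contradicts $(\ast\ast\ast)$. Hence all but finitely many indices may serve as $l_j$. The resulting placement is inconsistent by $(\ast\ast)$, a contradiction.
\end{proof}

Apply the Subclaim successively to the finitely many demands of rank $(g,\delta)$. For each component take $L$ of the remaining options, and choose one of them uniformly and independently. Each demand fails with probability $O(1/L)$. For large $L$ some choice therefore satisfies them all, and the Main Claim follows.
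\end{proof}

\noindent{\bf Stage D}. We now add the generators of round $\sigma$.

\begin{Claim}\label{succ}
Every $\sigma$-atlas $X$ has a realisation of the basic demands in which, in each chart, each $g\in G_\sigma$ satisfies the formulae of $q_g$ whose parameters come from that chart.
\end{Claim}

\begin{proof}
Let $p_g$ be the $<^\ast$-least complete type over $A_{g,\lambda}$ extending $q_g$. It is definable from $g$ in $\gA_1^\sigma$, so isomorphisms of $\sigma$-cells respect these types. If $g$ belongs to a $\sigma$-cell $t$ of level $\delta$, then by elementarity $\delta\in C_g$,
\[
t\cap t(g,\lambda)=t(g,\delta), \tag{$\dagger$}
\]
and $p_g$ is an heir of its restriction to $A_{g,\delta}$. By symmetry $p_g$ does not Kim-divide over $A_{g,\delta}$.

Let $y\in X$ come from $G_\sigma$. The sets of ordinal points of the intersections $a\cap b$ containing $y$ form a finite rooted tree under inclusion. A node $v$ of length $\delta_v$ carries a copy of $t(g,\delta_v)$, where $g$ represents $y$ in a chart through $v$, and this copy does not depend on the chart. A realisation of (I) turns it into a copy $R_v$ of $A_{g,\delta_v}$, with a copy $p_v$ of the restriction of $p_g$. By Claim \ref{tree}, it suffices to realise the basic demands so that, for every $y$ and every immediate successor $w$ of a node $v$,
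\[
\textstyle\bigcup\{R_u:u\not\ge w\}\downarrow_{R_v}R_w. \tag{$\ddagger$}
\]
We can then choose the values at the points $y$ separately, since the basic demands do not mention these points. Condition $(\ddagger)$ is a set of formulae $\neg\psi(b,e)$. Fix finitely many of these and of the basic demands. We shall turn them into demands on a thin atlas.

Let $\delta_1<\dots<\delta_r$ be the levels of $X$. Each $\delta_j$ is regular and $S_\sigma\cap\delta_j$ is stationary. So we can choose $\varepsilon_j\in S_\sigma$ with $\delta_{j-1}<\varepsilon_j<\delta_j$ (where $\delta_0=0$), and sets $X_1\subseteq\dots\subseteq X_r\subseteq X$ with $|X_j|=\varepsilon_j$, such that:
\begin{itemize}
\item $X_1$ contains the finitely many points involved, including the points $y$,
\item if $a\cap b$ has level $\delta_j$, then $a\cap b\cap X_j$ is the trace on $G_{\le\sigma}$ of an elementary submodel of $\gA_0^\sigma$ meeting $\lambda$ in $\varepsilon_j$,
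\item for each frame under consideration in a subatlas of least level $\delta_j$, its cells lie in $X_j$ and have level $<\varepsilon_j$, and its ordinals $\tau,\tau'$ lie in $\pi_\sigma[\varepsilon_j]$.
\end{itemize}
Replace a chart $a$ of level $\delta_j$ by $a\cap X_j$. Identify the copies of a point $z$ in two charts $a,b$ exactly when $z\in X_i$, where $\delta_i$ is the level of $a\cap b$. This is an equivalence relation, because the level of $a\cap c$ is at least the minimum of the levels of $a\cap b$ and $b\cap c$. Call the quotient $X^\sharp$, and let $X^-$ result from deleting the points coming from $G_\sigma$. The charts of $X^-$ are thin cells and satisfy clause (a) of Definition \ref{atlas}.

Clause (c) holds in $X^\sharp$, and so in $X^-$. To see this, note that a copy of $z\in X_j\setminus X_{j-1}$, for $j>1$, is determined by $z$ and the ordinal point of height $\delta_{j-1}$ of its chart in $X$. Given points of $X^\sharp$ lying pairwise in charts, their originals together with these ordinal points lie pairwise in charts of $X$. A chart of $X$ containing all of them contains the required copies.

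We order $X^-$ by recursion on components, from the highest levels down. Let $K$ be a component of least level $\varepsilon_j$. Let $D_K$ be the union of those intersections of charts of level at most $\varepsilon_j$, and those cells of our frames in subatlases of least level at most $\varepsilon_j$, which lie in a chart of $K$. Order $D_K$ as in $X$. By induction this agrees with the orders of the components of $K$ above $\varepsilon_j$, and we insert their remaining points by the rule $(\ast)$. Each gap of the set of common ordinal points of $K$ contains boundedly many points of $D_K$, so (b) holds. Finally, disjoint connected parts are placed one after another. Thus $X^-$ is a thin atlas.

Each subatlas under consideration remains embedded. Indeed, if a chart $c$ meets it within its chart $z$, then $c\cap z'\subseteq z\cap z'$ for its other charts $z'$, so a point identified between $c$ and $z'$ is also identified with its copy in $z$. Our frames retain the same copies. So our basic demands are basic demands on $X^-$.

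Lastly consider a formula $\neg\psi(b,e)$ from $(\ddagger)$. For a node $u$ of length $\delta_j$, use the copy of $t(g,\varepsilon_j)$ in $X^-$. Let $Z$ consist of these cells for $u=w$ and for all $u\not\ge w$. The analogue of $(\dagger)$ holds for the smaller hulls. So these cells contain the generators occurring in $b$ and $e$, and the others meet the cell of $w$ within $t(g,\delta_v)$.

We check that $Z$ is embedded. If $c$ is any chart, then every two points of $(c\cap Z)\cup\{y\}$ lie in a chart of $X^\sharp$. So this set lies in a single chart $c'$ containing $y$. By the analogue of $(\dagger)$, the traces on $c'$ of the charts of $Z$ have the form $t(g',\varepsilon)$, where $g'$ represents $y$ in $c'$. They are nested, so $c\cap Z$ lies in one chart of $Z$.

Hence $\neg\psi(b,e)$ is an independence demand of rank $(g,\delta_v)$ on $X^-$. Main Claim \ref{indep} satisfies all our demands at once, and compactness finishes the proof.
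\end{proof}

By Corollary \ref{blue} there is a blueprint $\Phi_\sigma$ including the demands of Claim \ref{succ}. Since $E_\sigma$ is stationary, the $\sigma$-cells form a directed family covering $G_{\le\sigma}$. So the union of the types $\Phi_\sigma(t)$ is a complete type, which by (I) extends that of $\langle x_g:g\in G_{<\sigma}\rangle$. Choose $\langle x_g:g\in G_\sigma\rangle$ so as to realise it. Then $x_g$ realises $q_g$, and the induction hypothesis holds at $\sigma$.

\medskip
\noindent{\bf Stage E}. Let $M=\bigcup_{0<\sigma<\lambda^+}M_\sigma$. Every subset of $M$ of size $\lambda$ lies in some $M_\sigma$, so the model of $T$ in $M$ is $\lambda^+$-saturated.

Suppose that $d\in M$ belongs to every $I_\alpha$. Then $d$ is the value of a term in the generators of some $\sigma$-cell $t$, say of level $\delta$. Take a $\sigma$-cell $t'\supseteq t$ of larger level. Glue two copies of $t'$ along $t$, putting the first before the second in each gap of $t$, and realise $\Phi_\sigma$ on this atlas. Both charts have the true type of $t'$, so the value of our term lies in the intervals at both ordinal points of height $\delta$. These intervals are disjoint by (II), a contradiction. So the cut $\langle a_\alpha,b_\alpha:\alpha<\lambda\rangle$ is unfilled in $M$.

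Taking the linear order to be a model of the theory $T_{\rm ord}$ of dense linear orders, we see that no $T^\ast$ witnesses $T_{\rm ord}\tri_{\lambda^+}T$. This proves Main Theorem \ref{main}, and with it Corollary \ref{cor}. \qed

\medskip
Inaccessibility was used to put the gluing data of a component into $V_\delta$ in Stage C, and stationary reflection was used to find common smaller levels in Stages C and D. We do not know how to dispense with either.

\begin{Question}
Does ZFC alone prove that every $\tri$-maximal theory has SOP${}_2$? If $\lambda$ is weakly compact, must a theory which is maximal in Keisler's order at $\lambda$ have SOP${}_2$?
\end{Question}

\end{document}
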